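# Caching in Arbitrary Memoryless Networks: Separation Is Optimal Within a Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ users, each with a cache of $M$ files, that request files from a library of $m$ files through an arbitrary memoryless network. The network may contain noise, interference, relays, feedback and several servers. The standard architecture caches bits at random, forms multicast messages, and hands them to a physical layer that ignores the caches. On general networks it was known to be within a factor 24 of the best scheme that also uses uncoded placement and separates caching from transmission. We remove both restrictions. On every network, a network-oblivious separation scheme is within a factor $\min\{8,\,4+4/M\}$ of the information-theoretic optimum. As a consequence, for $1\le M\le m/2$, a cache of $M$ files has the same effect, up to a constant, as dividing the library size by $M$. A constant gap also holds for random demands with heavy-tailed popularity. For unequal cache sizes, the largest loss of separation grows logarithmically with the ratio of the largest cache to the smallest.

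## I. Introduction

On-demand video reaches its viewers through a mixture of wired links, relays and wireless channels. Storage at the receivers can relieve such a network, because part of the library can be placed there before the requests are known. The designer must then choose the cache contents, the coding across files and the channel code, for a network whose capacity is usually unknown even without caches.

Suppose, for example, that a library has 10,000 titles and each device stores the equivalent of 100. One would like to fill the devices without knowing the network, and to let the physical layer carry ordinary multicast messages. We show that this design loses at most a factor 4.04 in worst-case delivery time, whatever the network and the number of devices.

### A. Related Work

*1) Specific networks:* Maddah-Ali and Niesen introduced coded caching for a noiseless shared link [2] and showed that decentralized random placement is order-optimal there [3]. The gap for the shared link was later reduced to 2.00884 [4]. Separation of caching from transmission is order-optimal in degrees of freedom for interference networks [6], and in generalized degrees of freedom for the degraded Gaussian broadcast channel [7]. These converses use the structure of the particular channel.

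Jeon, Hong, Ji, Caire and Molisch [1] studied multihop device-to-device (D2D) networks. They showed that uniform random caching makes a large network behave like a cacheless one with about $m/M$ nodes. For heavy-tailed demands, they proved that this is order-optimal by counting how much of the library the nearby caches can hold.

*2) General networks:* The closest work is by Naderializadeh, Maddah-Ali and Avestimehr [5]. They proved that the scheme of [3] is within a factor 24 of optimal on every memoryless network, under two restrictions on the competing schemes. The placement must be uncoded, and the delivery must consist of message generation followed by multicast transmission.

Both restrictions exclude useful schemes. Coded placement helps already on the shared link [2], and joint cache-channel coding helps on noisy broadcast channels [8]–[10]. To our knowledge, it has remained open whether these techniques can give an unbounded gain on some network.

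### B. Contributions

We settle this question. With equal caches, coded placement and joint coding together gain at most a factor 8 on any network. With unequal caches the gain can be unbounded, and we determine its order.

The guiding idea comes from [1]: uniform random caching reduces a caching problem to a cacheless problem of size $m/M$, and counting cached bits shows that nothing does much better. In [1] this size is a number of nodes. Here it is a number of files, which makes the reduction independent of geometry.

Our converse does not bound the capacity of the network. It converts an arbitrary caching scheme into a cacheless multicast code. We group the library into about $m/(2M)$ blocks of about $2M$ files and let each user request a whole block, one file at a time. Its cache can account for only half of that block, so the other half must be present in its channel outputs. An outer code extracts this half with no cache at all.

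The achievable scheme is that of [3], [5], with a small change for $M\le1/2$. Reusing one cache over several demands comes from the cut-set bound of [2]. Paying for removed side information by its entropy is in the spirit of edge-removal arguments [11]. The new step is the conversion, which works on every network.

### C. Paper Organization

Section II gives the model and Section III states the results. Section IV describes the scheme, and Section V proves the converse. Section VI treats unequal caches. Section VII concludes.

## II. Problem Formulation

We write $[n]=\{1,\dots,n\}$. Logarithms are to base 2.

### A. Caching over a Memoryless Network

The network has finitely many nodes: one or more servers, any number of relays, and users $1,\dots,n$. In each channel use, every node chooses an input and observes an output. Given the current inputs, the outputs follow a fixed law, independently of the past. Alphabets may be discrete or Euclidean. A node may have an average cost constraint, such as a power constraint, which every block it transmits must satisfy.

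Each server holds the library $W=(W_1,\dots,W_m)$ of independent uniform $B$-bit files. Let $0\le M<m$ and $\mu=M/m$. A *caching scheme* has two phases.

- **Placement.** User $k$ stores an arbitrary function $Z_k$ of $W$, of at most $MB$ bits.
- **Delivery.** A demand vector $d\in[m]^n$ is announced to all nodes, which run a code of $\ell_d$ channel uses. Each input is a function of $d$, of the node's past outputs and, at a server, of $W$. User $k$ estimates $W_{d_k}$ from $d$, its outputs $Y_k$ and its cache $Z_k$.

The error probability is the maximum over $d$ and $k$. Shared randomness independent of the data adds nothing, since a good value of it can be fixed.

Users may send feedback and act as relays, but **a cache is read only by its owner's decoder**. This holds automatically when users only receive, as in [5]. It excludes D2D transmission of cached content.

### B. Delivery Time and Separation

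**Definition 1 (Delivery time).** $T^*(m,M)$ is the infimum of all $t$ such that, for every $\epsilon>0$ and all large $B$, some scheme has error probability at most $\epsilon$ and $\max_d\ell_d\le tB$. For a popularity distribution $p$ on $[m]$, we define $T_p^*(m,M)$ in the same way with the condition $\mathbb E\,\ell_d\le tB$, where $d_1,\dots,d_n$ are i.i.d. with law $p$.

Clearly $T_p^*\le T^*$.

Now consider the same network without caches. For each nonempty $S\subseteq[n]$, the servers hold an independent uniform message that all users in $S$ must decode. The *multicast capacity region* $\mathcal C$ is the closure of the set of rate tuples $(R_S)_S$ achievable with vanishing average error probability. It is convex by time sharing.

**Definition 2 (Multicast time).** For $0<q\le1$, let

$$
\pi_q(S)=q^{|S|-1}(1-q)^{n-|S|},\qquad \tau(q)=\inf\{t>0:\ (\pi_q(S)/t)_S\in\mathcal C\}.
$$

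Since $\sum_{S\ni k}\pi_q(S)=1$, each user wants one unit of data in this traffic pattern. The pattern arises when each bit is wanted by each user independently with probability $q$. For example, $\tau(q)=(1-(1-q)^n)/q$ on a unit shared link, and $\tau(q)=1$ on $n$ parallel unit links.

**Definition 3 (Separation).** $T_{\rm sep}(m,M)$ is the infimum of all $t$ for which there are numbers $\beta_S(d)\ge0$ with the following properties.

1. For every $\epsilon>0$ and all large $B$, there is a placement and, for each $d$, a family of messages $V_S$ computed from $W$, where $V_S$ has at most $\beta_S(d)B$ bits. Each user $k$ recovers $W_{d_k}$ from $Z_k$ and $(V_S)_{S\ni k}$ with error probability at most $\epsilon$.
2. For every $d$, $(\beta_S(d)/t)_S\in\mathcal C$.

The messages $V_S$ need not be independent or uniform. Adding shared uniform strings to them makes them so, and a multicast code can then carry them. Hence $T^*\le T_{\rm sep}$.

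## III. Main Results

We first state an achievable delivery time and then a converse against all schemes. We then turn to unequal caches. Define

$$
T_{\rm dec}(m,M)=\begin{cases}(1-\mu)\,\tau(\mu),&M>1/2,\\ (2-1/m)\,\tau(1/m),&M\le1/2,\end{cases}
\qquad
c=\begin{cases}\min\{8,\ 4+4/M,\ m/M\},&M>1/2,\\ 4,&M\le1/2.\end{cases}
$$

**Theorem 1.** *On every network, $T_{\rm sep}(m,M)\le T_{\rm dec}(m,M)$. This time is attained by an uncoded placement and by messages that do not depend on the network.*

*Proof:* See Section IV. The case $M>1/2$ is the scheme of [3], [5]. ∎

The following converse is the main result.

**Theorem 2.** *On every network, for all $n$, $m$ and $0\le M<m$,*

$$
T^*(m,M)\ \le\ T_{\rm dec}(m,M)\ \le\ c\,T^*(m,M).
$$

*More generally, if $\rho>0$ and $p(f)\ge\rho/m$ for every file $f$, then $T_p^*(m,M)\ge(\rho/c)\,T_{\rm dec}(m,M)$.*

*Proof:* See Section V-B. ∎

The factor $c$ never exceeds 8, and it tends to 1 as $M/m\to1$. A Zipf distribution with exponent $0\le\gamma<1$ satisfies the hypothesis with $\rho=1-\gamma$, because $\sum_{j\le m}j^{-\gamma}\le m^{1-\gamma}/(1-\gamma)$.

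The next corollary is the counterpart, for arbitrary networks, of the reduction in [1].

**Corollary 1.** *Let $1\le M\le m/2$ and $g=\lfloor m/M\rfloor$. On every network,*

$$
\tfrac1{18}\,T^*(g,0)\ \le\ T^*(m,M)\ \le\ T^*(g,0).
$$

The converse also covers the heavy-tailed distributions of [1], for which the less popular half of the library keeps a constant share of the requests.

**Corollary 2.** *Let $p(1)\ge\dots\ge p(m)$ and $\sum_{f>m/2}p(f)\ge\rho>0$. If $1\le M\le m/4$, then $T_p^*(m,M)\ge(\rho/18)\,T_{\rm dec}(m,M)$ on every network.*

*Proof:* Both corollaries are proved in Section V-C. ∎

Now let user $k$ have its own cache size $M_k$, with $T^*$ and $T_{\rm sep}$ defined as before.

**Theorem 3.** *Let $1\le M_k\le m/2$ for all $k$, and let $J=1+\lfloor\log(\max_kM_k/\min_kM_k)\rfloor$.*

*(a) On every network, $T_{\rm sep}\le18J\,T^*$.*

*(b) For every $J\ge1$, there is such a system on a binary erasure broadcast channel with $T_{\rm sep}\ge(J/8)\,T^*$.*

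*Proof:* See Section VI. ∎

Part (b) holds against all separation schemes, including those with coded placement designed for the channel. The largest loss of separation is therefore $\Theta(J)$.

**Comparison with the results in [5]:** The benchmark in [5] is the best separation scheme with uncoded placement. Ours is the unrestricted optimum, and the factor improves from 24 to at most 8. We also allow feedback, random demands and $m<n$. As in [5], the guarantee holds even when $\mathcal C$ is unknown, and we give no formula for $\tau$. On particular channels, specialized converses such as [4], [7] have smaller constants.

## IV. Universally Achievable Delivery Time

This section proves Theorem 1.

### A. Caches with $M>1/2$

**Decentralized placement:** Each user stores each library bit independently with probability $q$. We use the deterministic form of the resulting partition. Split file $f$ into subfiles $W_{f,A}$, $A\subseteq[n]$, of $q^{|A|}(1-q)^{n-|A|}B$ bits. Round down for $A\ne\emptyset$ and put the remaining bits in $W_{f,\emptyset}$. User $k$ stores all $W_{f,A}$ with $k\in A$, which takes at most $qmB$ bits.

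**Message generation:** For nonempty $S$, let

$$
V_S=\bigoplus_{k\in S}W_{d_k,\,S\setminus\{k\}},\tag{1}
$$

padding with zeros where needed. This message has $(1-q)\pi_q(S)B+O(1)$ bits.

A user $k\in S$ stores every term of (1) except its own, so it recovers that term. Each subfile $W_{d_k,A}$ that it lacks occurs in $V_{A\cup\{k\}}$. Thus it recovers its file.

For $q<1$ all $\pi_q(S)$ are positive, so an arbitrarily small increase of $\beta_S$ absorbs the rounding. Taking $q=\mu$ gives $T_{\rm sep}\le(1-\mu)\tau(\mu)$.

### B. Caches with $M\le1/2$

Leave the caches empty and use the above partition with $q=1/m$. Append to $V_S$ the subfiles $W_{1,S},\dots,W_{m,S}$, whose total length is at most

$$
m\,q^{|S|}(1-q)^{n-|S|}B=\pi_q(S)B.
$$

Each user now receives everything it would have stored, and decodes as before. The message for $S$ has $(2-1/m)\pi_{1/m}(S)B+O(1)$ bits, with no rounding if $m=1$. Hence $T_{\rm sep}\le(2-1/m)\tau(1/m)$. ∎

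## V. Converse

We use the random coding theorem in the following standard form [12].

**Lemma 1.** *Let $(U_i,O_i)$, $i\in[N]$, be i.i.d. copies of $(U,O)$, where $U$ takes finitely many values. Suppose that $(U_1,\dots,U_N)$ is the transmitted word of a codebook with at most $2^{Nr}$ words. Suppose that the other words have i.i.d. symbols distributed as $U$ and are independent of all the pairs $(U_i,O_i)$. If $r<I(U;O)$, then the transmitted word can be identified from the codebook and $(O_1,\dots,O_N)$ with error probability tending to zero as $N\to\infty$.*

### A. Removing the Caches

**Lemma 2.** *Let $G$ and $L$ be positive integers with $L>M$ and $GL\le m$. Let $0<q\le1/G$ and $0<\rho\le1$. If $p(f)\ge\rho q/L$ for all $f\le GL$, then*

$$
T_p^*(m,M)\ \ge\ \rho\,Gq\Big(1-\frac ML\Big)\tau(q).\tag{2}
$$

*Proof:* We may assume that $T_p^*$ is finite. Fix $t>T_p^*$ and a scheme with file size $B$, error probability at most $\epsilon$, and $\mathbb E\,\ell_d\le tB$. Take $\epsilon$ small and $B$ large enough that

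$$
I_0=\rho\big[(L-M)B-L(1+\epsilon B)\big]>0.
$$

This scheme stays fixed while we build a cacheless multicast code from it. Divide the first $GL$ files into blocks $F_1,\dots,F_G$ of $L$ files each, and write $U_b=(W_f)_{f\in F_b}$.

*1) Virtual demands:* Give the users independent labels $z_k\in\{0,1,\dots,G\}$, where $\mathbb P(z_k=b)=q$ for each $b\in[G]$. Let $S_b(z)=\{k:z_k=b\}$. For every $b\in[G]$ and nonempty $S$,

$$
\mathbb P\big(S_b(z)=S\big)=q^{|S|}(1-q)^{n-|S|}=q\,\pi_q(S).\tag{3}
$$

Given $z$, we draw $L$ demands $d_k^1,\dots,d_k^L$ for each user, independently across users.

- A user with label $b\ge1$ is *active* with probability $\rho$. Its demands are then a uniformly random ordering of $F_b$.
- Every other user draws its demands i.i.d. from
$$
p'(f)=\frac{p(f)-(\rho q/L)\,\mathbf 1\{f\le GL\}}{1-\rho Gq}.
$$

The hypothesis makes $p'$ a probability distribution when $\rho Gq<1$. If $\rho Gq=1$, then every user is active, $p$ is uniform on $[GL]$, and $p'$ is not needed.

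Let the *schedule* $\Theta$ record the active users and all the demands. Averaged over $z$, each $d_k^i$ has law $p$, and different users are independent. Therefore each vector $d^i$ has law $p^{\otimes n}$, and

$$
\Lambda=\sum_{i=1}^L\ell_{d^i}\qquad\text{satisfies}\qquad\mathbb E\,\Lambda\le LtB.\tag{4}
$$

*2) A session without caches:* Let $W$ be a uniform library, independent of $(z,\Theta)$. A *session* runs the delivery codes for $d^1,\dots,d^L$ one after another on this same library. No cache is filled. The codes can still be run, because no channel input depends on a cache.

Let $Y_k^i$ be the outputs of user $k$ in run $i$, and let $\mathbf Y_k=(Y_k^1,\dots,Y_k^L)$. We keep $Z_k$ as a function of $W$ for the analysis only.

Fix $z$, a user $k$ with $z_k=b\ge1$, and a schedule in which $k$ is active. Since the network is memoryless, $(W,Z_k,Y_k^i)$ has the same law as in the original scheme with demand $d^i$. Fano's inequality gives

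$$
H\big(W_{d_k^i}\mid Y_k^i,Z_k\big)\le1+\epsilon B.
$$

The $L$ requested files make up $U_b$. Hence

$$
H(U_b\mid\mathbf Y_k)\le H(Z_k)+\sum_{i=1}^LH\big(W_{d_k^i}\mid Y_k^i,Z_k\big)\le MB+L(1+\epsilon B).
$$

Note that the cache is charged once for all $L$ runs.

We have $H(U_b)=LB$, and $U_b$ is independent of $\Theta$. User $k$ is active with probability $\rho$, and the other schedules contribute nonnegative mutual information. Thus, for every fixed $z$ and every $k\in S_b(z)$,

$$
I(U_b;\Theta,\mathbf Y_k)=I(U_b;\mathbf Y_k\mid\Theta)\ge I_0.\tag{5}
$$

*3) The outer code:* Fix $0<r<I_0$ and let $N$ be large. For each label vector $z$ of positive probability, run $N_z=\lceil N\,\mathbb P(z)\rceil$ sessions with labels $z$. Their schedules are drawn independently from the conditional law given $z$.

To each pair $(z,b)$ with $S_b(z)\ne\emptyset$, assign an independent message of $\lfloor N_zr\rfloor$ bits, intended for the users in $S_b(z)$. Give it its own random codebook. Each word has $N_z$ symbols, drawn i.i.d. uniformly from $\{0,1\}^{LB}$.

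In the $j$th session with labels $z$, the servers set $U_b$ equal to the $j$th symbol of the word selected by message $(z,b)$. They fill all remaining files with fresh uniform bits. The schedules, codebooks and filler bits form a random seed shared by the nodes.

Average over the seed. Because the codebooks are independent, the libraries of the different sessions are independent and uniform, and they are independent of the schedules.

Now fix $(z,b)$ and $k\in S_b(z)$. Over the $N_z$ sessions with labels $z$, the triples $(U_b,\Theta,\mathbf Y_k)$ are i.i.d. with the law used in (5). The unselected words of codebook $(z,b)$ are independent of these triples. By Lemma 1 with $O=(\Theta,\mathbf Y_k)$, user $k$ decodes message $(z,b)$ with vanishing error probability. The number of choices of $(z,b,k)$ does not depend on $N$, so all messages are decoded with probability tending to one.

*4) Rates and duration:* Combine all messages intended for the same set $S$. By (3), their total length is

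$$
\sum_z\sum_{b\in[G]}\mathbf 1\{S_b(z)=S\}\,\lfloor N_zr\rfloor=N\,rGq\,\pi_q(S)+O(1).
$$

By the law of large numbers, the total number of channel uses divided by $N$ converges in probability to

$$
\sum_z\mathbb P(z)\,\mathbb E[\Lambda\mid z]=\mathbb E\,\Lambda,
$$

which is at most $LtB$ by (4). So for any $\delta>0$ and all large $N$, we can fix a seed for which the duration is at most $N(LtB+\delta)$ and the error probability is at most $\delta$. Cost constraints hold because they hold in every run.

It follows that

$$
\Big(\frac{rGq}{LtB}\,\pi_q(S)\Big)_S\in\mathcal C,\qquad\text{and so}\qquad\tau(q)\le\frac{LtB}{rGq}.
$$

Letting $r\uparrow I_0$, then $B\to\infty$, $\epsilon\to0$ and $t\downarrow T_p^*$, proves (2). ∎

### B. Proof of Theorem 2

It suffices to prove the bound on $T_p^*$. The first claim then follows from Theorem 1 and $T^*\ge T_p^*$, with $p$ uniform and $\rho=1$. Note that $p(f)\ge\rho/m$ for all $f$ forces $\rho\le1$.

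First let $M\le1/2$. Lemma 2 with $L=1$, $G=m$ and $q=1/m$ gives

$$
T_p^*\ge\rho(1-M)\,\tau(1/m)\ge\rho\,T_{\rm dec}/4.
$$

Now let $M>1/2$ and take $q=\mu$. For any integers $G\ge1$ and $L>M$ with $GL\le m$, we have $G\mu<1$ and $p(f)\ge\rho/m\ge\rho\mu/L$. Lemma 2 therefore gives

$$
T_p^*\ge\rho\,\kappa\,\tau(\mu),\qquad\kappa=G\mu\,(1-M/L).
$$

We must choose $G$ and $L$ so that $\kappa\ge(1-\mu)/c$.

The choice $G=1$, $L=m$ gives $\kappa=\mu(1-\mu)$, so the factor $m/M$ is always valid. Put $\nu=(M+1)/m$. If $\nu>1/2$, then $m/M<2+2/M<6$, so $c=m/M$ and we are done. Assume from now on that $\nu\le1/2$.

*Case $1/2<M<1$:* Take $L=2$ and $G=\lfloor m/2\rfloor\ge m/3$. Then $\kappa\ge M(2-M)/6\ge1/8$. Since $8<4+4/M$, this suffices.

*Case $M\ge1$:* Let $G\ge1$ be an integer nearest to $1/(2\nu)$, and let $L=\lfloor m/G\rfloor$. Then $|G\nu-\frac12|\le\nu/2$, so $G\nu<1$. Thus $m/G>M+1$, which gives $L>M$. Moreover,

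$$
\frac ML\le\frac{M+1}{L+1}<\frac{(M+1)G}{m}=G\nu.
$$

Consequently,

$$
\kappa\ge\frac\mu\nu\,G\nu(1-G\nu)\ge\frac M{M+1}\cdot\frac{1-\nu^2}4\ge\frac{1-\mu}{4+4/M},
$$

where the last step uses $\nu^2\le\nu/2\le\mu$. Since $4+4/M\le8$, the proof is complete. ∎

### C. Proofs of the Corollaries

We first record a convenient form of Lemma 2.

**Lemma 3.** *If $1\le M\le m/2$ and $0<q\le2\mu$, then $T^*(m,M)\ge\dfrac{q}{9\mu}\,\tau(q)$.*

*Proof:* Take $L=\lceil2M\rceil\le m$ and $G=\lfloor m/L\rfloor\ge m/(2L)$. Let $p$ be uniform on $[GL]$ and let $\rho=1$. Since $q\le2\mu\le L/m\le1/G$, Lemma 2 applies. The ratio $x=M/L$ lies in $(1/3,1/2]$, so $x(1-x)\ge2/9$. Hence

$$
Gq(1-x)\ge\frac q{2\mu}\,x(1-x)\ge\frac q{9\mu}.\qquad∎
$$

*Proof of Corollary 1:* We have $\mu\le1/g\le2\mu$. Lemma 3 with $q=1/g$, followed by Theorem 1 for the cacheless system, gives

$$
T^*(m,M)\ge\tau(1/g)/9\ge T^*(g,0)/18.
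$$

For the other direction, apply Lemma 2 to the cacheless system with $g$ files and uniform demands, taking $L=1$, $G=g$, $\rho=1$ and $q=\mu$. Since $g\mu\ge1-\mu$,

$$
T^*(g,0)\ge g\mu\,\tau(\mu)\ge(1-\mu)\,\tau(\mu)\ge T^*(m,M).\qquad∎
$$

*Proof of Corollary 2:* Let $m'=\lceil m/2\rceil$. The hypothesis gives $p(f)\ge\rho/m$ for all $f\le m'$. Apply Lemma 2 with $q=\mu$, $L=\lceil2M\rceil\le m'$ and $G=\lfloor m'/L\rfloor\ge m/(4L)$. With $x=M/L$ as above,

$$
T_p^*\ge\frac\rho4\,x(1-x)\,\tau(\mu)\ge\frac\rho{18}\,T_{\rm dec}.\qquad∎
$$

## VI. Unequal Cache Sizes

This section proves Theorem 3.

### A. Upper Bound on the Loss

Group the users by the value of $\lfloor\log(M_k/\min_iM_i)\rfloor$. There are at most $J$ nonempty classes. Fix one, and let $M^-$ and $M^+<2M^-$ be its smallest and largest cache sizes. Let $\tau'$ be the multicast time of the network in which only this class has requests and the other users act as relays.

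A scheme for all users yields a scheme for this class with cache size $M^+$, by fixing the demands of the other users. Those users qualify as relays because their inputs do not depend on their caches. Lemma 3 with $q=M^-/m$ gives

$$
T^*\ge\frac{M^-}{9M^+}\,\tau'(M^-/m)\ge\frac1{18}\,\tau'(M^-/m).
$$

By Theorem 1, separation with cache size $M^-$ serves this class in time at most $\tau'(M^-/m)\le18\,T^*$. Time sharing among the classes is again a separation scheme, which proves part (a). ∎

### B. A Channel That Attains the Logarithmic Loss

Let $m=2^J$. For $j\in[J]$, class $K_j$ has $n_j=2^{j-1}$ users, each with cache size $m/2^j$. The cache sizes lie in $[1,m/2]$, and the ratio of the largest to the smallest is $2^{J-1}$.

A single server broadcasts bits, with no feedback. A user in $K_j$ receives each bit with probability $\sigma_j=2^{j-J}$ and otherwise sees an erasure. We write $j(k)$ for the class of user $k$.

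**Lemma 4.** *For this system, $T^*\le2^J$.*

*Proof:* We use a decentralized form of the joint coding in [9], [10]. Put $\mu_k=2^{-j(k)}$ and

$$
P(A)=\prod_{k\in A}\mu_k\prod_{k\notin A}(1-\mu_k).
$$

Split each file into subfiles $W_{f,A}$ of $P(A)B+O(1)$ bits, rounded as in Section IV-A, and store $W_{f,A}$ at the users in $A$. This meets the cache constraints.

Give each nonempty $S$ a slot of $\lfloor2^JP(S)B\rfloor$ channel uses. For each $k\in S$, encode $W_{d_k,S\setminus\{k\}}$ with a binary erasure code of that length. Transmit the XOR of these codewords.

A user $k\in S$ stores the subfiles encoded for the other members of $S$. It can therefore cancel their codewords at all unerased positions. The rate of its own code tends to

$$
\frac{P(S\setminus\{k\})}{2^JP(S)}=\frac{2^{j(k)}-1}{2^J}<\sigma_{j(k)}.
$$

This is below the capacity of its erasure channel, so it decodes reliably. The slots take at most $2^JB$ channel uses in total. ∎

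**Lemma 5.** *For this system, $T_{\rm sep}\ge J\,2^{J-3}$.*

*Proof:* Let $t$ and $\beta_S(d)$ satisfy Definition 3. For $a=0,\dots,m-1$, let $d^a$ be the demand vector in which the $i$th user of $K_j$ requests file $1+((an_j+i-1)\bmod m)$. Put

$$
D_j(a)=\sum_{S:\,S\cap K_j\ne\emptyset}\beta_S(d^a).
$$

Divide the values of $a$ into $n_j$ intervals of length $m/n_j$. Over each interval, class $K_j$ requests every file once. Its caches hold at most $m/2$ files in total, and together with the messages it receives they determine the library with vanishing error probability. By Fano's inequality, the values $D_j(a)$ on each interval sum to at least $m/2$. Hence

$$
\frac1m\sum_{a=0}^{m-1}D_j(a)\ge\frac{n_j}2=2^{j-2}.\tag{6}
$$

The private-message capacity region of an erasure broadcast channel without feedback is given by $\sum_kR_k/\sigma_{j(k)}\le1$ [13]. A multicast code yields a private-message code if we assign each message to a weakest user among its recipients. Therefore, for every $a$,

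$$
t\ge\sum_S\frac{\beta_S(d^a)}{\min_{k\in S}\sigma_{j(k)}}\ge\frac12\sum_{j=1}^J\frac{D_j(a)}{\sigma_j}.
$$

The second inequality uses $\sum_{j\ge j_0}1/\sigma_j\le2/\sigma_{j_0}$, where $j_0$ is the weakest class that meets $S$. Averaging over $a$ and applying (6) gives

$$
t\ge\frac12\sum_{j=1}^J2^{j-2}\,2^{J-j}=J\,2^{J-3}.\qquad∎
$$

Lemmas 4 and 5 prove part (b).

## VII. Concluding Remarks

With equal receiver caches, a network-oblivious separation scheme is optimal within a factor 8 on every memoryless network, and the guarantee approaches 4 for large caches. Up to this factor, any caching scheme can be replaced by a cacheless multicast code and random placement. With unequal caches, the largest loss of separation is logarithmic in the spread of the cache sizes.

Three questions remain. We do not know whether 4 is the best asymptotic constant. Lemma 2 applies to every popularity distribution, but our matching schemes cover only heavy-tailed ones. Finally, the conversion requires that cached content not be transmitted, so caches at relays and D2D delivery call for a different argument.
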